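\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hb}{\overline H}
\newcommand{\Mb}{\overline M}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{\arabic{enumi})}

\title{Symmetric Minimal Surfaces of High Genus\\ with Catenoid Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct complete immersed minimal surfaces of finite total curvature
that have one catenoid end for each vertex of a Platonic solid, and all the
symmetry of the solid. For the tetrahedron, cube, dodecahedron and
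icosahedron we obtain all but finitely many genera, and for the octahedron
all large genera congruent to $0$ or $3$ modulo $4$. Alexandrov embedded
tetrahedral examples exist exactly when the genus is not $1$, $2$, $4$, $7$
or $10$. We also obtain $n$-oids with the full Jorge--Meeks symmetry in every
genus congruent to $0$ or $1$ modulo $n$.
\end{abstract}

\section{Introduction}

Jorge and Meeks \cite{JoMe} found minimal surfaces of genus zero whose
catenoid ends point at the vertices of a regular $n$-gon, and Xu \cite{Xu}
and Kato \cite{Kat} found their analogues for the Platonic solids. Berglund
and Rossman \cite{BeRo} then raised the genus without losing any symmetry.
They obtained genus $1$ for the $n$-gon, and genus $3$, $5$, $7$, $11$ and
$19$ for the tetrahedron, cube, octahedron, dodecahedron and icosahedron,
respectively. They also reported Traizet's numerical evidence for a
symmetric $n$-oid of genus $n$. Later, Rossman \cite{Ro} solved a
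two-dimensional period problem for ends at the vertices of a prism. Mazet
\cite{Ma} showed that the flux of every Alexandrov embedded genus-zero
surface with horizontal catenoid ends, as classified by Cos\'\i n and Ros
\cite{CoRo}, is also realized in genus one, and Kato and Muroya \cite{KaMu}
studied general flux in genus one. For the polygons and the Platonic solids,
we know of no existence proof with full symmetry in a positive genus other
than those of \cite{BeRo}.

Like these authors, we start from the conjugate of a fundamental piece, which
is bounded by a polygon with edges normal to the mirrors (see Smyth \cite{Sm}
and Karcher \cite{Ka}). Each extra edge brings an extra period. We fix the
directions of the edges, leave their lengths free, and minimize a
renormalized Douglas energy. The periods are derivatives of this energy, so
all of them vanish at a minimum. The main work is to show that no edge
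collapses and that there are no branch points. Collapse is excluded because
inserting a short edge would lower the energy, a type of argument familiar
from eigenvalue optimization \cite{KKMS}. A different approach to period
problems of high dimension is due to Weber and Wolf \cite{WeWo}.

Let $P$ be a polygon or polyhedron centered at the origin, with $v$ vertices
and symmetry group $G\subset O(3)$. By a {\em $P$-oid} of genus $g$ we mean a
complete conformal minimal immersion $\Mb\setminus\{p_1,\dots,p_v\}\to\R^3$
of finite total curvature, where $\Mb$ is a compact connected Riemann surface
of genus $g$, with two properties. It has one embedded catenoid end opening
toward each vertex of $P$, and it is equivariant for an action of $G$ on
$\Mb$. The ends are distinct, so a $P$-oid is never a multiple cover. We call
it {\em Alexandrov embedded} if $\Mb$ bounds a compact $3$-manifold
$\overline\Omega$ to which the action extends, and the immersion extends to a
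proper equivariant local diffeomorphism of
$\overline\Omega\setminus\{p_1,\dots,p_v\}$. Following \cite{BeRo}, we speak
of symmetric $n$-oids, tetroids, cuboids, octoids, dodecoids and icosoids. We
prove the following.

\begin{enumerate}
\item For each $n\ge3$ there is an Alexandrov embedded symmetric $n$-oid of
every genus $g\equiv0$ or $1\pmod n$. No other genus is possible if the mirror
curves in the plane of the polygon cut the surface into two planar domains,
with all ends on one curve (Theorem \ref{noid}).
\item There are tetroids, cuboids, dodecoids and icosoids of all but finitely
many genera. There are octoids of all but finitely many genera $g\equiv0$ or
$3\pmod4$ (Theorem \ref{plat}).
\item An Alexandrov embedded tetroid of genus $g$ exists if and only if
$g\notin\{1,2,4,7,10\}$ (Theorem \ref{tet}).
\end{enumerate}

We also add handles to the surfaces with ends at the edges of a Platonic
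solid, a case left open in \cite{BeRo}. We do not decide whether there are
octoids of genus $g\equiv1$ or $2\pmod 4$.

\section{Tools}

\subsection{Conjugate Surfaces and the Douglas Integral}

Let $H=\{z=t+\ii s:s>0\}$, and let $\Hb=H\cup\R$. For a continuous map
$f:\R\to\R^3$ put
\[
D(f)=\frac1{2\pi}\iint\frac{|f(t)-f(t')|^2}{(t-t')^2}\,dt\,dt' .
\]
If $D(f)<\infty$, the Poisson integral of $f$ converges and is continuous on
$\Hb$. Its Dirichlet integral equals $D(f)$, and no extension of $f$ has a
smaller one (\cite{Do}, \cite{Co}). If $1<r\le2$ and $\eta$ is absolutely
continuous and supported in a fixed bounded interval, the Sobolev inequality
gives
\begin{equation}\label{sob}
D(\eta)\le C\,\|\eta'\|_{L^r}^2 .
\end{equation}

The conjugate $X$ of a harmonic map $Y:H\to\R^3$ is defined by $X_s=Y_t$ and
$X_t=-Y_s$. The map $\Phi=Y_t+\ii X_t$ is holomorphic. Both $X$ and $Y$ are
conformal when $\Phi\cdot\Phi=0$, the product being complex bilinear, and
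they are then minimal immersions wherever $\Phi\ne0$.

Suppose $\nabla Y$ is square integrable on bounded sets and $X$ is continuous
on $\Hb$. If $Z\in W^{1,2}(H)$ has bounded support, and its trace $\eta$ is
continuous and of bounded variation, then
\begin{equation}\label{green}
\int_H\nabla Y\cdot\nabla Z=-\int_\R X\cdot d\eta .
\end{equation}
For smooth $Z$ this is Stokes' theorem. The left side depends only on $\eta$,
and the general case follows by mollifying in $t$. If moreover $Y\cdot\omega$
is the Poisson integral of a nondecreasing function $f=O(|t|^{1/2})$, for
some vector $\omega$, then integration by parts gives
\begin{equation}\label{log}
\bigl(X(z)-X(z')\bigr)\cdot\omega
=\frac1\pi\int\log\frac{|z-t|}{|z'-t|}\,df(t),\qquad z,z'\in\Hb .
\end{equation}

The behavior of a minimal surface along a polygon is classical. We need it in
the following form.

\begin{lemma}\label{local}
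Let $Y$ be harmonic and conformal on $H$, continuous on $\Hb$, and of finite
Dirichlet integral on bounded sets.

{\rm1)} If $Y$ maps an open interval $I$ into a line with unit direction
$\alpha$, then $\Phi$ extends holomorphically across $I$, and $X\cdot\alpha$
is constant on $I$.

{\rm2)} Suppose this holds to the left of $t_0$ with direction $\alpha$, and
to the right with direction $\alpha'$, where
$\alpha\cdot\alpha'=-\cos\pi\lambda$ and $0<\lambda<1$. Identify the span of
$\alpha,\alpha'$ with $\C$ so that $\alpha'=1$ and
$\alpha=-e^{\ii\pi\lambda}$. Write the components of $Y$ and $X$ in this
plane as $A+\overline B$ and $-\ii A+\ii\overline B$, with $A,B$ holomorphic,
and let $c$ be the normal component of $\Phi$. Then, with $\zeta=z-t_0$,
\begin{equation}\label{corner}
A'=\zeta^{\lambda-1}a(\zeta),\qquad B'=\zeta^{-\lambda}b(\zeta),\qquad
4ab=-\zeta c^2,
\end{equation}
where $a,b,c$ are holomorphic near $\zeta=0$, and $a,b$ are real for real
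$\zeta$.
\end{lemma}

\begin{proof}
1) The two components of $\Phi$ orthogonal to $\alpha$ extend by reflection
and are imaginary on $I$. By conformality, $(\Phi\cdot\alpha)^2$ extends and
is nonnegative on $I$. It therefore has local holomorphic square roots that
are real on $I$. So $\Phi\cdot\alpha$ extends, and $X_t\cdot\alpha=0$ on $I$.

2) By 1), both $A'+\overline{B'}$ and $A'-\overline{B'}$ are real multiples
of $\alpha'$ on the right and of $\alpha$ on the left. Hence
$a=\zeta^{1-\lambda}A'$, $b=\zeta^\lambda B'$ and $\ii c$ are real on both
sides, and extend to a punctured disk. Since $A'$, $B'$ and $c$ are square
integrable, the Laurent series of $a,b,c$ have no negative powers. Finally,
$\Phi\cdot\Phi=4A'B'+c^2$.
\end{proof}

\subsection{The Minimum Principle}

\begin{lemma}\label{min}
Let $S\subsetneq\R$ be a nonempty finite union of closed intervals of
positive length. Let $f$ be continuous on $\Hb$, harmonic on $H$, bounded
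below and nonconstant. Suppose that $f\ge0$ on $S$, and that $f$ is smooth
with $f_s\le0$ at all but finitely many points of $\R\setminus S$. Then $f>0$
on $\Hb\setminus S$.
\end{lemma}

\begin{proof}
The even extension of $f$ is superharmonic on the connected open set
$\C\setminus S$, because isolated points are removable. Since $f$ is bounded
below, the boundary point $\infty$ may be ignored in the minimum principle
\cite[Section 3.6]{Ra}.
\end{proof}

We also use Harnack's inequality: a positive harmonic function $f$ on $H$
satisfies
\begin{equation}\label{harnack}
f(t+\ii s)\ge s\,f(t+\ii),\qquad 0<s\le1 .
\end{equation}

\subsection{Reflection Groups}

From now on $P$ is one of the figures in the table below, with $n\ge3$. Its
group $G$ is generated by the reflections $R_1,R_2,R_3$ in the walls of a
chamber $\mathcal C=\{x:x\cdot\alpha_i\ge0,\ i=1,2,3\}$. The $\alpha_i$ are
unit vectors with
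\[
\alpha_1\cdot\alpha_2=-\cos\frac\pi m,\qquad
\alpha_1\cdot\alpha_3=-\cos\frac\pi p,\qquad
\alpha_2\cdot\alpha_3=-\cos\frac\pi q .
\]
The unit vector $\nu\in\mathcal C$ orthogonal to $\alpha_1$ and $\alpha_2$
points at a vertex of $P$, so $v=|G|/2m$. We put
$\Delta_r=\frac12|G|(1-\frac1r)$, and list the values that will be used.

\begin{center}
\begin{tabular}{l|c|c|c|ccc}
$P$ & $(m,p,q)$ & $|G|$ & $v$ & $\Delta_p$ & $\Delta_q$ & $\Delta_m$\\ \hline
regular $n$-gon & $(2,n,2)$ & $4n$ & $n$ & -- & $n$ & --\\
tetrahedron & $(3,2,3)$ & 24 & 4 & 6 & 8 & --\\
cube & $(3,2,4)$ & 48 & 8 & 12 & 18 & 16\\
octahedron & $(4,2,3)$ & 48 & 6 & 12 & 16 & --\\
dodecahedron & $(3,2,5)$ & 120 & 20 & 30 & 48 & 40\\
icosahedron & $(5,2,3)$ & 120 & 12 & 30 & 40 & 48\\
cuboctahedron & $(2,3,4)$ & 48 & 12 & 16 & 18 & --\\
icosidodecahedron & $(2,3,5)$ & 120 & 30 & 40 & 48 & --
\end{tabular}
\end{center}

We call $\nu$ vertical, and identify the horizontal plane with $\C$ so that
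$\alpha_2=1$ and $\alpha_1=-e^{\ii\pi/m}$. The horizontal unit vectors
\[
d_1=-\ii e^{\ii\pi/m}=\frac{\alpha_2+\cos(\pi/m)\,\alpha_1}{\sin(\pi/m)},
\qquad
d_2=-\ii=\frac{\alpha_1+\cos(\pi/m)\,\alpha_2}{\sin(\pi/m)}
\]
lie in the first and second mirror, respectively. From these formulas,
\begin{equation}\label{sign3}
\nu\cdot\alpha_3>0,\qquad d_2\cdot\alpha_3<0,\qquad d_1\cdot\alpha_3\le0,
\end{equation}
and the last inequality is strict unless $P$ is a polygon.

For the cube, dodecahedron and icosahedron we use a fourth mirror, with
reflection $R_4=R_3R_2R_3$ and normal
$\alpha_4=R_3\alpha_2=\alpha_2+2\cos(\pi/q)\,\alpha_3$. In these three cases
\begin{equation}\label{sign4}
\alpha_1\cdot\alpha_4=-\cos\frac\pi m,\qquad \nu\cdot\alpha_4>0,\qquad
d_1\cdot\alpha_4=-\frac{\cos(2\pi/q)+\cos^2(\pi/m)}{\sin(\pi/m)}<0 .
\end{equation}

\section{Adding Edges to a Fundamental Piece}

All our existence results come from the following theorem.

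\begin{theorem}\label{main}
Let $j,k,l\ge0$ be integers. Assume that $j=0$ if $P$ is a polygon, and that
$l=0$ unless $P$ is the cube, the dodecahedron or the icosahedron.
\begin{enumerate}
\item There is a $P$-oid of genus $j\Delta_p+k\Delta_q+l\Delta_m$.
\item If $j+k\ge1$, or if $l\ge1$ and $q$ is odd, there is a $P$-oid of genus
$1-v+j\Delta_p+k\Delta_q+l\Delta_m$.
\end{enumerate}
When $l=0$ these surfaces are Alexandrov embedded.
\end{theorem}

The proof occupies the rest of this section. We record the directions of the
edges of the conjugate contour as a word, in which the letter $i$ stands for
$\alpha_i$. The word we aim for is $W_-W_+$, where
\[
W_-=(14)^l(13)^j\,1,\qquad
W_+=\begin{cases}32\,(32)^k&\text{in case 1),}\\
2\,(32)^k&\text{in case 2).}\end{cases}
\]
The word $132$ gives genus zero. The genera of \cite{BeRo} come from $1232$
for the polygons and from $1312$ for the Platonic solids.

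\subsection{The Variational Problem}

Fix a smooth nondecreasing function $h_0$ that rises from $0$ to $1$ on
$[-1,1]$ and is constant elsewhere. Our model for the end is the harmonic map
\[
X_0(z)=-\ii z^{1/m}+u_0(z)\,\nu,\qquad
u_0(z)=\frac1\pi\int\log|z-t|\,dh_0(t),
\]
whose first term is horizontal. It is conjugate to the Poisson integral $Y_0$
of $\gamma_0(t)=t^{1/m}+h_0(t)\nu$. Here $0\le\arg z\le\pi$, so the horizontal
part of $X_0(t)$ is $|t|^{1/m}d_1$ for $t\le0$ and $t^{1/m}d_2$ for $t\ge0$.

Call a continuous map $\gamma:\R\to\R^3$ {\em admissible} if:
\begin{enumerate}
\item $(-\infty,0]$ and $[0,\infty)$ are divided into finitely many labelled
intervals, whose labels form subsequences of $W_-$ and $W_+$ respectively,
and on an interval labelled $i$ the measure $d\gamma$ is a nonnegative
multiple of $\alpha_i$;
\item the height $h=\gamma\cdot\nu$ satisfies $\int dh=1$;
\item $D(\gamma-\gamma_0)<\infty$.
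\end{enumerate}
The height, and the coordinates of $\gamma$ in the basis
$\alpha_1,\alpha_2,\alpha_3$, are then nondecreasing. Define
\[
E(\gamma)=\frac12D(\gamma-\gamma_0)-\int_\R X_0\cdot d\gamma .
\]
The measure $X_0\cdot d\gamma$ vanishes on intervals labelled $1$ or $2$. On
an interval labelled $3$ or $4$, (\ref{sign3}) and (\ref{sign4}) give
\begin{equation}\label{field}
-X_0\cdot d\gamma=\varphi\,dh,\qquad \varphi(t)=C|t|^{1/m}-u_0(t),
\end{equation}
where $C>0$ depends only on the label and the half-line. (For a polygon the
letter $3$ does not occur in $W_-$.) Thus $\varphi$ is bounded below and tends
to $+\infty$ with $|t|$. It confines the measure $dh$, as an external field
does in logarithmic potential theory \cite{SaTo}.

\begin{lemma}
The energy $E$ has a finite minimum among admissible maps. For any admissible
map, the two unbounded intervals are labelled $1$ and $2$.
\end{lemma}

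\begin{proof}
Take a polygon with word $W_-W_+$, whose first and last edges are rays at
heights $0$ and $1$. Translate it horizontally so that the lines containing
the rays meet the vertical axis. It has a locally Lipschitz parametrization
that satisfies 1) and equals $\gamma_0$ for large $|t|$. By (\ref{sob}), this
map is admissible and has finite energy. By (\ref{field}), $E$ is bounded
below.

Let $\gamma^N$ be a minimizing sequence with $\gamma^N(0)=0$. Both terms of
$E(\gamma^N)$ are bounded. Allowing degenerate intervals, we may assign an
interval to every letter of $W_\pm$, and we may assume that the endpoints
converge in $[-\infty,\infty]$. By monotonicity, the part of
$D(\gamma^N-\gamma_0)$ over $[L,L+1]\times[-L-1,-L]$ bounds the variation of
$\gamma^N$ on $[-L,L]$. By Helly's theorem a subsequence converges pointwise
to a map $\gamma$ with monotone coordinates. Fatou's lemma gives
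$D(\gamma-\gamma_0)\le\liminf D(\gamma^N-\gamma_0)$. A jump would make the
left side infinite, so $\gamma$ is continuous, and it satisfies 1).

By (\ref{field}) the measures $dh^N$ are tight, so $\gamma$ satisfies 2). Add
a constant to $\varphi$ to make it nonnegative, and exhaust the interiors of
the limit intervals by compact sets. Since $dh$ has no atoms, we get
$\int\varphi\,dh\le\liminf\int\varphi\,dh^N$. Hence $\gamma$ is a minimizer.

If an unbounded interval were labelled $3$ or $4$, then $\gamma$ would be
bounded on it, by 2). The part of $D(\gamma-\gamma_0)$ over $L<|t|<2L$,
$3L<|t'|<4L$ in that interval would then grow like $L^{2/m}$, contrary to 3).
\end{proof}

Fix a minimizer $\gamma$. Let $Y$ be its Poisson integral, and let $X$ be the
conjugate of $Y$. In each half-line, discard degenerate intervals and merge
neighbors with equal labels. We call the resulting closed intervals {\em
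edges}, and denote their words by $w_-$ and $w_+$. A {\em corner} is a common
endpoint of two edges with different labels, and its {\em type} is the
unordered pair of labels. Let $S_i$ be the union of the edges labelled $i$.

\begin{lemma}
The maps $X$ and $Y$ are conformal.
\end{lemma}

\begin{proof}
We use inner variations, as in \cite{Co}. Let $\xi$ be a smooth vector field
with compact support in $\Hb\setminus\{0\}$ that is tangent to $\R$. Let
$\tilde Y$ be the composition of $Y$ with its flow at some time. The boundary
map $\tilde\gamma$ is admissible. Dirichlet's principle, and (\ref{green})
applied to $Y_0$, give
\begin{align*}
0\le E(\tilde\gamma)-E(\gamma)
&\le\frac12\int_H\bigl(|\nabla(\tilde Y-Y_0)|^2-|\nabla(Y-Y_0)|^2\bigr)
-\int X_0\cdot d(\tilde\gamma-\gamma)\\
&=\frac12\int_H\bigl(|\nabla\tilde Y|^2-|\nabla Y|^2\bigr).
\end{align*}
Differentiating in time shows that $Q=\Phi\cdot\Phi$ satisfies
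$\Re\int_HQ\,\xi_{\bar z}=0$. By Weyl's lemma, the rule
$Q(\bar z)=\overline{Q(z)}$ extends $Q$ holomorphically to
$\C\setminus\{0\}$.

Write $Q=\sum Q_Nz^N$. Since $Q$ is integrable near $0$, we have $Q_N=0$ for
$N\le-2$. The map $\Phi_0$ associated with $Y_0$ satisfies
$|\Phi_0|=O(|z|^{1/m-1})$ and $\Phi_0\cdot\Phi_0=O(|z|^{-2})$ at infinity, and
$\Phi-\Phi_0\in L^2(H)$. The integral of $|Q|$ over $L<|z|<2L$ is therefore
$O(L^{1/m})=o(L)$. So $Q_N=0$ for $N\ge-1$ as well.
\end{proof}

Lemma \ref{local} now applies, and shows that $X$ is continuous on $\Hb$.
Inside an edge labelled $i$ we have
\begin{equation}\label{rho}
X_s=\gamma'=\rho\,\alpha_i,\qquad |\Phi|=\sqrt2\,\rho,
\end{equation}
where $\rho\ge0$ is real analytic and not identically zero. Near any
$t_0\in\R$ we have $|\gamma'(t)|\le C|t-t_0|^{\kappa-1}$ for some
$\kappa\in(0,1]$.

The reflection argument of Lemma \ref{local} also works at infinity, with
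$\lambda=1/m$. The horizontal part $A+\overline B$ of $Y$ has
$A'=z^{1/m-1}a$ and $B'=z^{-1/m}b$, with $a$ and $b$ holomorphic for large
$|z|$. Since $Y-Y_0$ has finite Dirichlet integral,
\begin{equation}\label{end}
a=\frac1m+O(1/z),\qquad b=O(1/z).
\end{equation}
The probability measure $dh$ has compact support, and by (\ref{log}) the
height $u=X\cdot\nu$ is
\begin{equation}\label{height}
u(z)=\frac1\pi\int\log|z-t|\,dh(t)+\text{const}.
\end{equation}
In particular, $X-X_0$ is bounded.

\subsection{Killing the Periods}

Let $\eta$ be absolutely continuous with compact support, with
$\eta'\in L^r$ for some $r>1$. If $\gamma+\eta$ is admissible, then
(\ref{green}) applied to $Y-Y_0$ gives
\begin{equation}\label{var}
0\le E(\gamma+\eta)-E(\gamma)=-\int X\cdot d\eta+\frac12D(\eta).
\end{equation}

\begin{lemma}\label{period}
After a constant vector is added to $X$, we have $X\cdot\alpha_i=0$ on $S_i$
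for every $i$.
\end{lemma}

\begin{proof}
For each edge $I$ let $\alpha_I$ be its direction, and let $c_I$ be the
constant value of $X\cdot\alpha_I$ on $I$. Choose a smooth function $\chi_I$
of integral $1$, with compact support in the part of the interior of $I$
where $\rho>0$. If $\sum\theta_I\alpha_I=0$, there is a compactly supported
$\eta$ with $\eta'=\sum\theta_I\chi_I\alpha_I$. The map $\gamma+\epsilon\eta$
is admissible for small $\epsilon$ of either sign, so (\ref{var}) gives
$\sum\theta_Ic_I=0$. Hence there is a vector $x_0$ with
$c_I=x_0\cdot\alpha_I$ for all $I$, and we replace $X$ by $X-x_0$.
\end{proof}

We keep this normalization. Let $t_0$ lie in one of the two closed
half-lines. Say that the letter $i$ {\em can be inserted} at $t_0$ if placing
it at that position in the word $w_\pm$ of the half-line gives a subsequence
of $W_\pm$. When $t_0$ is interior to an edge labelled $i'$, this means
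replacing $i'$ by $i'\,i\,i'$.

\begin{lemma}\label{insert}
If $i$ can be inserted at $t_0$, then $X(t_0)\cdot\alpha_i\le0$.
\end{lemma}

\begin{proof}
We treat the right half-line; for the left one, work to the left of $t_0$.
The directions of the edges span $\R^3$, so we can write
$\alpha_i=\sum\theta_I\alpha_I$. Choose the functions $\chi_I$ with supports
away from $t_0$. For small $\epsilon>0$ put $\delta=\epsilon^{2/\kappa}$. Let
$\psi:\R\to\R$ collapse $[t_0,t_0+\delta]$ to $t_0$, map
$[t_0+\delta,t_0+2\delta]$ linearly onto $[t_0,t_0+2\delta]$, and be the
identity elsewhere. Define a compactly supported map $\eta$ by
\[
\eta'=(\gamma\circ\psi-\gamma)'
+\frac\epsilon\delta\,\mathbf 1_{[t_0,t_0+\delta]}\,\alpha_i
-\epsilon\sum\theta_I\chi_I\alpha_I .
\]
Then $\gamma+\eta$ is admissible. The first term has $L^1$ norm
$O(\delta^\kappa)=O(\epsilon^2)$, and the last is pointwise orthogonal to
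$X$. So $\int X\cdot d\eta=\epsilon X(t_0)\cdot\alpha_i+o(\epsilon)$.

Define $r>1$ by $1-1/r=\kappa/8$. The three terms have $L^r$ norms
$O(\epsilon^{7/4})$, $\epsilon^{3/4}$ and $O(\epsilon)$. Hence
$D(\eta)=O(\epsilon^{3/2})$ by (\ref{sob}), and the lemma follows from
(\ref{var}).
\end{proof}

\subsection{Excluding Branch Points and Collapsed Edges}

\begin{lemma}\label{pos}
We have $X\cdot\alpha_1>0$ on $\Hb\setminus S_1$ and $X\cdot d_1>0$ on
$\Hb\setminus S_2$. Moreover $w_-=(14)^{l'}(13)^{j'}1$ with $l'\le l$ and
$j'\le j$, and $w_+$ is a final segment of $W_+$.
\end{lemma}

\begin{proof}
The horizontal part of $X_0$ fills the sector between $d_2$ and $d_1$, whose
angle is at most $\pi/2$. So $X_0\cdot\alpha_1$ and $X_0\cdot d_1$ are
nonnegative and unbounded. It follows that $X\cdot\alpha_1$ and $X\cdot d_1$
are bounded below and nonconstant.

We have $\alpha_1\cdot\alpha_i\le0$ for $i\ne1$. By (\ref{rho}), Lemma
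\ref{min} applies to $X\cdot\alpha_1$ with $S=S_1$. Next,
$d_1\cdot\alpha_i\le0$ for $i\ne2$, and on $S_2$ we have
$X\cdot d_1=\cot(\pi/m)\,X\cdot\alpha_1\ge0$. So Lemma \ref{min} applies to
$X\cdot d_1$ with $S=S_2$.

In $W_-$ every $3$ and every $4$ is followed by a $1$. If this failed for
some edge in $w_-$, then $1$ could be inserted at the right endpoint of that
edge. This point is not in $S_1$, so Lemma \ref{insert} would contradict the
first inequality. As $w_-$ begins with $1$, it has the stated form. The word
$w_+$ alternates between $2$ and $3$ and ends with $2$, which gives the last
assertion.
\end{proof}

Thus every corner has type $12$, $13$, $14$ or $23$. The corresponding values
of $\lambda$ in (\ref{corner}) are $1/m$, $1/p$, $1/m$ and $1/q$. The point
$0$ is a corner of type $12$ or $13$, and no other corner has type $12$.

\begin{lemma}\label{branch}
The map $\Phi$ has no zeros in $H$ or in the interior of an edge. At each
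corner, $a(0)>0$ and $b(0)=0$.
\end{lemma}

\begin{proof}
The function $\Re(\Phi\cdot\nu)$ is the Poisson integral of $dh$, so it is
positive on $H$. A zero of $\rho\ge0$ has order at least two, and by
(\ref{rho}) it is a zero of $\Phi$ of the same order. This would contradict
(\ref{harnack}) for $\Re(\Phi\cdot\nu)$.

At a corner $t_0$, (\ref{corner}) gives $a(0)b(0)=0$. Suppose that both
factors vanish. If one of the two labels is $1$, then
$X\cdot\alpha_1=o(|\zeta|)$, contrary to Lemma \ref{pos} and (\ref{harnack}).
Otherwise the type is $23$ and $t_0>0$. Let $\omega_1,\omega_2,\omega_3$ be
the basis dual to $\alpha_1,\alpha_2,\alpha_3$. The function
$\gamma\cdot\omega_1$ is nondecreasing and nonconstant, and it is constant on
$[0,\infty)$. So $(\gamma(t_0)-Y)\cdot\omega_1$ is a positive harmonic
function that vanishes at $t_0$. Since $\omega_1$ is normal to $\alpha_2$ and
$\alpha_3$, (\ref{harnack}) gives $c(0)\ne0$. Then $ab$ has a simple zero,
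again a contradiction.

Suppose that $a(0)=0$ and $b(0)\ne0$. In the notation of Lemma \ref{local},
the leading term of $\gamma'$ is $b(0)|\zeta|^{-\lambda}\alpha'$ on the right
and $-b(0)|\zeta|^{-\lambda}\alpha$ on the left. One of these contradicts
$\rho\ge0$. Hence $b(0)=0$ and $a(0)\neq0$, and $\rho\ge0$ gives $a(0)>0$.
\end{proof}

\begin{lemma}\label{full}
We have $w_-=W_-$ and $w_+=W_+$.
\end{lemma}

\begin{proof}
We first locate the images of the corners, using Lemma \ref{pos}. At a corner
of type $13$ or $14$ we have $X=u\nu+\tau d_1$ with $\tau>0$. At a corner of
type $23$ we have $X=u\nu+\tau d_2$, and $\tau>0$ because
$X\cdot\alpha_1>0$. In each case $X$ is also orthogonal to $\alpha_3$ or
$\alpha_4$. By (\ref{sign3}) and (\ref{sign4}), it follows that $u>0$ at
every corner other than $0$.

Suppose $0$ has type $12$, and let $J$ be the union of the two edges at $0$.
Since $dh$ vanishes on $J$, (\ref{height}) shows that $u$ is concave on $J$.
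It is positive at a finite endpoint of $J$, and tends to $+\infty$ at an
infinite one. So $X(0)=u(0)\nu$ with $u(0)>0$. We conclude that
\begin{equation}\label{where}
\begin{aligned}
&X\cdot\alpha_2=0,\quad X\cdot\alpha_3>0&&\text{at a corner of type }12,\\
&X\cdot\alpha_2>0,\quad X\cdot\alpha_3=0&&\text{at a corner of type }13.
\end{aligned}
\end{equation}
We now contradict Lemma \ref{insert} in each case where a letter is missing.

Suppose $w_+\ne W_+$. Then $3$ can be inserted at $0$ if $w_+$ begins with
$2$, and $2$ can be inserted at $0$ if $w_+$ begins with $3$. Both are
excluded by (\ref{where}).

Suppose $l'<l$. Then $4$ can be inserted at any interior point of the edge
that follows the block $(14)^{l'}$. The right endpoint of this edge has type
$12$ or $13$. Since $\alpha_4$ is a positive combination of $\alpha_2$ and
$\alpha_3$, we have $X\cdot\alpha_4>0$ near that endpoint.

Suppose $j'<j$. Then $3$ can be inserted at any $t<0$ close to $0$. If $0$
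has type $12$, then $X(t)\cdot\alpha_3>0$ by continuity. If $0$ has type
$13$, then (\ref{corner}) and Lemma \ref{branch} give
\[
X(t)\cdot\alpha_3=p\,a(0)\sin(\pi/p)\,|t|^{1/p}\,(1+o(1))>0 .\qedhere
\]
\end{proof}

\subsection{Extension by Reflection}

Form a compact surface $\Mb$ from $G\times(\Hb\cup\{\infty\})$ by identifying
$(R,t)$ with $(RR_i,t)$ whenever $t$ lies in an edge labelled $i$. Here
$\infty$ belongs to both unbounded edges. Orient the copy indexed by $R$
according to $\det R$, and map $(R,z)$ to $RX(z)$. The surface $\Mb$ is
connected, because the reflections named in the word generate $G$. This is
clear if the letter $3$ occurs. Otherwise $4$ occurs and $q$ is odd, and then
$R_3$ lies in the group generated by $R_2$ and $R_4$.

By (\ref{rho}) and Lemmas \ref{period} and \ref{branch}, $X$ is an immersion
along each open edge and meets the corresponding mirror orthogonally. So the
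glued map is its Schwarz reflection there. At a corner with $\lambda=1/r$,
the $2r$ adjacent copies form a disk with coordinate $w=\zeta^{1/r}$. By
(\ref{corner}), the functions $A$, $B$ and $\int c\,d\zeta$ are power series
in $w$. By Lemma \ref{branch}, $A$ has a nonzero linear term and the other
two have none. Hence $X$ continues analytically to an immersion of the disk,
and by Schwarz reflection this continuation is the glued map.

At $\infty$ the $2m$ adjacent copies have the coordinate $w=z^{1/m}$. By
(\ref{end}) and (\ref{height}), the form $\Phi\,dz$ is meromorphic at
$w=\infty$, and
\[
X=-\ii w+\frac m\pi\log|w|\;\nu+\text{const}+O(1/|w|).
\]
This is an embedded catenoid end opening toward $\nu$. There are $|G|/2m=v$
ends, one for each vertex of $P$. The Weierstrass data are meromorphic on
$\Mb$, so the total curvature is finite, and we have a $P$-oid.

Counting cells gives
\[
\chi(\Mb)=|G|\Bigl(1-\frac12\sum(1-\lambda)\Bigr),
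\]
where the sum runs over the corners and $\infty$. This expression equals $2$
for the word $132$, and $2v$ for the word $12$. Each additional pair $13$,
$32$ or $14$ adds two corners, and lowers $\chi$ by $2\Delta_p$, $2\Delta_q$
or $2\Delta_m$, respectively. By Lemma \ref{full}, the genus is as stated in
Theorem \ref{main}.

\subsection{Alexandrov Embeddedness}

Now let $l=0$. We first show that $F=X(\Hb)$ is a graph in the direction
$\alpha_3$. This is in the spirit of Krust's theorem (see \cite{Ka}), but here
it follows directly from (\ref{log}). Put $x_i=x\cdot\omega_i$ and
$X_i=X\cdot\omega_i$, so that $\Pi(x)=(x_1,x_2)$ is the projection along
$\alpha_3$. For $i=1,2$, formula (\ref{log}) represents $X_i$ by a positive
measure with support $S_i$, where $S_1\subset(-\infty,0]$ and
$S_2\subset[0,\infty)$. For distinct $z,z'\in\Hb$, the function
\[
\Lambda_{z,z'}(t)=|z-t|^2-|z'-t|^2
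\]
is affine and not identically zero. It has constant sign on at least one of
the open half-lines, so $\Pi X(z)\ne\Pi X(z')$.

Since the letter $4$ is absent, Lemma \ref{min} also gives
$X\cdot\alpha_2>0$ off $S_2$. Thus $F$ lies in the wedge
$\mathcal W=\{x\cdot\alpha_1\ge0,\ x\cdot\alpha_2\ge0\}$. Each edge $I$
labelled $3$ is mapped to a simple arc in the sector
$T=\mathcal W\cap\alpha_3^\perp$, meeting $\partial T$ only at its endpoints.
This arc cuts off a compact disk $K_I\subset T$.

\smallskip
{\em Claim:} $\Pi(K_I)\cap\Pi(F)=\Pi X(I)$.

{\em Proof of claim:} Suppose both neighbors of $I$ are labelled $1$, so that
the arc ends on the ray $\R_+\omega_2$. By (\ref{log}), $X_2$ is strictly
decreasing on $I$. So $K_I$ is the union of the perpendiculars dropped from
the points $X(t_0)$, $t_0\in I$, to this ray. Along each of them $x_2$ is
constant and $x_1$ decreases. Now let $z\ne t_0$ satisfy $X_2(z)=X_2(t_0)$.
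Then $\Lambda_{z,t_0}$ changes sign on $(0,\infty)$. It is positive at $t_0$,
hence on all of $(-\infty,0]$, and so $X_1(z)>X_1(t_0)$. Thus $\Pi X(z)$ misses
the projected perpendicular. The case where both neighbors are labelled $2$ is
symmetric.

In the remaining case $I$ lies between $S_1$ and $S_2$, and each point of
$K_I$ has the form $\tau X(t_0)$ with $t_0\in I$ and $0\le\tau\le1$. If
$z\ne t_0$, then $\Lambda_{z,t_0}$ is positive on at least one side of $t_0$,
so $X_i(z)>X_i(t_0)$ for $i=1$ or $i=2$. As $x_1,x_2\ge0$ on $\mathcal C$, we
get $\Pi X(z)\ne\tau\,\Pi X(t_0)$. This proves the claim.
\smallskip

Disjoint arcs cut off disks that are disjoint or nested, and the claim rules
out nesting. So $\hat F=F\cup\bigcup K_I$ is a properly embedded half-plane in
$\mathcal W$, meets $\partial\mathcal W$ exactly along its own boundary, and
is a graph in the direction $\alpha_3$. It divides $\mathcal W$ into two
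parts. Let $\Omega_0$ be the closure of the part on the side toward which
$\alpha_3$ points. Its boundary consists of $F$ and three flat faces, namely
$\Omega_0\cap\alpha_1^\perp$, $\Omega_0\cap\alpha_2^\perp$ and $\bigcup K_I$.
Form $\Omega$ from $G\times\Omega_0$ by identifying $(R,x)$ with $(RR_i,x)$
for $x$ in the $i$-th face.

For $x\in\Omega_0$, let $G_x$ be generated by those $R_i$ whose faces contain
$x$. If $x\notin F$, then near $x$ the set $\Omega_0$ coincides with a chamber
of $G_x$. If $x\in F$, it coincides with the part of such a chamber on one
side of the smooth $G_x$-invariant continuation of $F$. Hence $\Omega$ is a
$3$-manifold bounded by our surface, and $(R,x)\mapsto Rx$ is a proper
equivariant local diffeomorphism. Outside a compact set, $\Omega$ consists of
$v$ copies of the region above a catenoid end, with a ball removed. Each of
these is compactified by adding the corresponding puncture as a boundary
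point. This completes the proof of Theorem \ref{main}. \qed

\section{Symmetric $n$-oids of High Genus}

Say that a symmetric $n$-oid has {\em type I} if the fixed curves of the
reflection in the plane of the polygon cut $\Mb$ into two planar domains, and
all the ends lie on one of these curves. This extends Mazet's terminology for
genus one \cite{Ma}. The surfaces of \cite{JoMe} and \cite{BeRo} have type I.

\begin{theorem}\label{noid}
Let $n\ge3$ and $g\ge0$. A symmetric $n$-oid of type I and genus $g$ exists if
and only if $g\equiv0$ or $1\pmod n$. It can then be chosen Alexandrov
embedded.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives Alexandrov embedded examples of genus $kn$ for
$k\ge0$, and of genus $1+(k-1)n$ for $k\ge1$. The reflection in the plane of
the polygon is $R_2$. Half of $\Mb$ consists of $2n$ copies of the half-plane,
glued along the edges labelled $1$ and $3$. Collapsing each bounded edge
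labelled $2$ to a point turns this half into the disk belonging to the word
$132$. So it is a disk with holes, and all the ends are on its outer boundary.

Conversely, half of a surface of type I is a sphere with $g+1$ holes. The
rotation group $\Z_n$ of the polygon preserves this half, and it preserves the
boundary curve through the ends. It permutes the $n\ge3$ ends cyclically, so
it preserves orientation. Collapsing each boundary curve to a point gives an
action of $\Z_n$ on the sphere, which is conjugate to an action by rotations.
There are two fixed points, and all other orbits have $n$ points. One fixed
point is the curve through the ends, so $g\equiv0$ or $1\pmod n$.
\end{proof}

\begin{remark}
The word $13232$ gives genus $n$, with one handle on each ray bisecting two
adjacent ends. This is the configuration that Traizet found numerically. For
$n=2$ we would have $d_2\cdot\alpha_3=0$, and the confinement in
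(\ref{field}) is lost. This agrees with Schoen's characterization of the
catenoid \cite{Sc}.
\end{remark}

\section{Surfaces with Platonic Symmetry}

\begin{theorem}\label{plat}
The following surfaces exist:
\begin{enumerate}
\item a tetroid of every genus $g\notin\{1,2,4,7,10\}$;
\item a cuboid of every genus $g\ge39$;
\item an octoid of every genus $g\equiv0$ or $3\pmod4$ with
$g\notin\{3,4,8,15,20\}$;
\item a dodecoid of every genus $g\ge243$;
\item an icosoid of every genus $g\ge243$.
\end{enumerate}
The tetroids and octoids are Alexandrov embedded.
\end{theorem}

\begin{proof}
We apply Theorem \ref{main}, and write $\langle\ \rangle$ for the set of
nonnegative integer combinations.

The set $\langle3,4\rangle$ omits only $1$, $2$ and $5$. For the tetrahedron
we obtain the genera $2N$ and $2N-3$, and for the octahedron $4N$ and $4N-5$,
where $N\in\langle3,4\rangle$ and $N\ne0$ in the second family. Here $l=0$.
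This gives 1) and 3).

For the cube we obtain $2N$ and $2N-7$ with $N=6j+9k+8l$, where $j+k\ge1$ in
the second family. Each of $20,\dots,25$ has such a representation with
$j+k\ge1$, hence so does every $N\ge20$. This gives 2).

For the dodecahedron and the icosahedron we obtain $2N$, and $2N-19$ or
$2N-11$ respectively, for all nonzero $N\in\langle15,20,24\rangle$. If
$N\ge122$, subtracting one of $0,24,48,72,96$ leaves a multiple of $5$ that is
at least $30$, and this lies in $\langle15,20\rangle$. This gives 4) and 5).
\end{proof}

The list in 1) cannot be improved.

\begin{theorem}\label{tet}
An Alexandrov embedded tetroid of genus $g$ exists if and only if
$g\notin\{1,2,4,7,10\}$.
\end{theorem}

\begin{proof}
It remains to exclude the five values. The rotation group $A_4$ is generated
by elements of order $3$, so it acts holomorphically on $\Mb$. The action is
faithful, and the point stabilizers are cyclic. Suppose the quotient has genus
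$g'$, with $b_2$ branch points of order $2$ and $b_3$ of order $3$. The
Riemann--Hurwitz formula gives
\[
g=12g'-11+3b_2+4b_3 .
\]
Let $R\in A_4$ have order $3$. Each orbit of four points contains exactly one
fixed point of $R$, so $R$ has $b_3$ fixed points on $\Mb$. One of them is an
end.

Now let $R$ act on the double of $\overline\Omega$. By Smith theory
\cite{Bo}, the fixed set of a homeomorphism of order $3$ of a closed connected
$3$-manifold is a disjoint union of circles. A circle that meets $\Mb$ is
preserved by the involution exchanging the two halves of the double. On that
circle the involution has a finite nonempty fixed set, which must consist of
two points. Hence $b_3=2+2b$ with $b\ge0$, and
\[
g+3=12g'+3b_2+8b\in\langle3,8\rangle .
\]
This set does not contain $4$, $5$, $7$, $10$ or $13$.
\end{proof}

\begin{remark}
Berglund and Rossman observed that their comparison with a helicoid does not
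apply to Xu's surfaces with ends at the edges of a Platonic solid. The last
two rows of our table are cases of this kind. For the cuboctahedron, Theorem
\ref{main} gives genus $5$, genus $7$ and every genus $g\ge111$, since
$\langle8,9\rangle$ contains all $N\ge56$. For the icosidodecahedron it gives
genus $11$, genus $19$ and all large $g\equiv0$ or $3\pmod8$. The proof also
applies without change to $(m,p,q)=(2,3,3)$. It then gives surfaces with
tetrahedral symmetry and six ends, one at each edge of the tetrahedron, in
every genus $g\equiv0$ or $3\pmod8$. All these surfaces are Alexandrov
embedded.
\end{remark}

\begin{remark}
Theorem \ref{main} supplies many genera below the bounds of Theorem
\ref{plat}, and we do not claim that the remaining ones are impossible. For
the octahedron, the expression for $d_1\cdot\alpha_4$ in (\ref{sign4}) is
zero, because adjacent vertices are orthogonal. Edges in the direction
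$\alpha_4$ are then not confined by (\ref{field}). This is why the
construction does not reach octoids of genus $g\equiv1$ or $2\pmod4$.
\end{remark}

\end{document}
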